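\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\GLp}{\operatorname{GL}^+(2)}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\Wmp}{W_{\mathrm{magic}}^+}
\newcommand{\Wp}{W_{\mathrm{poly}}}
\newcommand{\Mp}{\mathfrak{M}_+}
\newcommand{\dx}{\,\mathrm{d}x}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

\title{Morrey's conjecture for the planar volumetric-isochoric split:\\ an elementary reduction to a single energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We consider planar isotropic energies with an additive volumetric-isochoric split and a convex isochoric part. Voss, Martin, Ghiba and Neff showed that this class contains a rank-one convex, non-quasiconvex energy if and only if the rank-one convex function
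\[
\Wmp(F)=\frac{\lmax}{\lmin}-\log\frac{\lmax}{\lmin}+\log\det F
\]
fails to be quasiconvex. We give a short proof which uses no ellipticity criterion and no property of the Burkholder functional. It rests on a formula for $\Wmp$ as a maximum of polyconvex functions over a parameter $m\leq\lmax(F)$, from which rank-one convexity can be read off.
\end{abstract}

\tableofcontents

\section{Introduction}

Morrey \cite{Morrey} asked whether rank-one convexity implies quasiconvexity. The answer is negative for $n\times n$ matrices with $n\geq3$ by \v{S}ver\'ak's example \cite{Sverak}. In the planar case, much work has concentrated on families of energies with additional structure. One such family, widely used for slightly compressible materials, consists of the sums of an isochoric and a volumetric term. For those sums whose isochoric term is convex, Voss, Martin, Ghiba and Neff \cite[Section 4]{VMGN} reduced Morrey's question to the single energy
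\begin{equation}\label{eq:magic}
\Wmp(F)=\frac{\lmax}{\lmin}-\log\frac{\lmax}{\lmin}+\log\det F=\frac{\lmax}{\lmin}+2\log\lmin\,,
\end{equation}
where $\lmax\geq\lmin>0$ are the singular values of $F\in\GLp$. Their result, Theorem~\ref{thm:main} below, has two parts: $\Wmp$ is rank-one convex, and every other rank-one convex energy of the class is a nonnegative multiple of $\Wmp$ plus a polyconvex function.

In \cite{VMGN}, both parts are derived from a rank-one convexity criterion for split energies \cite{VGMN}, which is based on the inequalities of Knowles and Sternberg \cite{KS}. The characterization of rank-one convex isochoric energies \cite{MGN} is used as well. The shortest earlier treatment known to us is that of Astala, Faraco, Guerra, Koski and Kristensen \cite[Section 11]{AFGKK}, who obtain the second part from a calculation on diagonal matrices and the Baker--Ericksen inequality. The first part is harder, since $\Wmp$ is not polyconvex. Apart from Knowles--Sternberg type criteria, the known route starts from the rank-one convexity of Burkholder's functional $B_p$ \cite{Burkholder}, differentiates with respect to $p$ at $p=2$ and applies the Shield transformation \cite{AIPS,VMGN,AFGKK}.

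Our main simplification concerns this first part. We replace both routes by the one-variable identity \eqref{eq:derivative} and the fact that rank-one connected matrices agree on a line. For the second part we keep the decomposition of \cite{VMGN} and the calculation on diagonal matrices of \cite{AFGKK}, and only shorten the argument: reading the multiple of $\Wmp$ off the isochoric term avoids any case distinction, and the symmetry of that term takes the place of the Baker--Ericksen inequality.

The quasiconvexity of $\Wmp$ is a separate question. It was established for diffeomorphic test mappings in \cite{AFGKK}, and the quasiconvexity of $B_p$ was recently proved in \cite{Beurling}. We neither use nor reprove these results.

\subsection{Notions of convexity}

\begin{definition}
Let $W\colon\GLp\to\R$, and set $W(F)=+\infty$ if $\det F\leq0$. The energy $W$ is
\begin{itemize}
\item \emph{rank-one convex} if it is convex on every line in $\R^{2\times2}$ with a direction of rank one;
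\item \emph{polyconvex} if $W(F)=P(F,\det F)$ on $\GLp$ for a convex function $P\colon\R^{2\times2}\times(0,\infty)\to\R$;
\item \emph{quasiconvex} if
\begin{equation}\label{eq:qc}
\int_\Omega W(F_0+\nabla\vartheta)\dx\geq|\Omega|\,W(F_0)
\end{equation}
for all $F_0\in\R^{2\times2}$, all bounded domains $\Omega\subset\R^2$ and all $\vartheta\in W_0^{1,\infty}(\Omega;\R^2)$.
\end{itemize}
An integral is understood to be $+\infty$ if the positive part of the integrand is not integrable.
\end{definition}

We use two standard properties of the determinant \cite{Dacorogna}. It is affine on rank-one lines, and it is a Null-Lagrangian:
\begin{equation}\label{eq:null}
\int_\Omega\det(F_0+\nabla\vartheta)\dx=|\Omega|\det F_0\,.
\end{equation}
By the first, a rank-one segment with endpoints in $\GLp$ lies in $\GLp$. By the second, \eqref{eq:qc} needs to be checked only if $F_0\in\GLp$ and $\det(F_0+\nabla\vartheta)>0$ almost everywhere.

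\section{The additive volumetric-isochoric split}

An objective and isotropic energy on $\GLp$ has an \emph{additive volumetric-isochoric split} if
\begin{equation}\label{eq:split}
W(F)=h(K(F))+f(\det F)\,,\qquad K(F)=\frac{\lmax}{\lmin}=\frac{\lmax^2}{\det F}\,,
\end{equation}
with $h,f\colon(0,\infty)\to\R$ and $h(t)=h(1/t)$. Because of this symmetry, the order of the singular values in the argument of $h$ is irrelevant. Following \cite{VMGN}, we write $\Mp$ for the class of energies \eqref{eq:split} with $h$ convex on $(1,\infty)$. The energy $\Wmp$ belongs to $\Mp$, with $h(t)=t-\log t$ for $t\geq1$ and $f(z)=\log z$.

\section{The least rank-one convex candidate $\Wmp$}\label{sec:magic}

For $F\in\GLp$ we have $(\lmax+\lmin)^2=\sum_{i,j}F_{ij}^2+2\det F$, and hence
\begin{equation}\label{eq:sum}
\lmax+\lmin=\sqrt{(F_{11}+F_{22})^2+(F_{21}-F_{12})^2}\,.
\end{equation}
The right-hand side is convex in $F$. For every fixed $m>0$, the polyconvex function
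\[
P_m(F):=\frac{2\,(\lmax+\lmin)}{m}-\frac{\det F}{m^2}+2\log m-2
\]
is therefore convex on rank-one segments.

\begin{lemma}\label{lem:rankone}
For all $F\in\GLp$,
\begin{equation}\label{eq:max}
\Wmp(F)=\max_{0<m\leq\lmax(F)}P_m(F)\,,
\end{equation}
and the maximum is attained at $m=\lmin(F)$. The energy $\Wmp$ is rank-one convex.
\end{lemma}

\begin{proof}
Since $\det F=\lmax\lmin$,
\begin{equation}\label{eq:derivative}
\frac{\partial}{\partial m}P_m(F)=\frac{2\,(m-\lmin)(m-\lmax)}{m^3}\,.
\end{equation}
Thus $m\mapsto P_m(F)$ increases on $(0,\lmin]$ and decreases on $[\lmin,\lmax]$. Its value at $m=\lmin$ is $\lmax/\lmin+2\log\lmin$, which gives \eqref{eq:max}.

Now let $F_0=\theta F_1+(1-\theta)F_2$ with $F_1,F_2\in\GLp$, $\rank(F_1-F_2)=1$ and $\theta\in(0,1)$. For a unit vector $e\in\ker(F_1-F_2)$ we have $F_0e=F_1e=F_2e$, so
\[
m:=\lmin(F_0)\leq|F_0e|=|F_ie|\leq\lmax(F_i)\,,\qquad i=1,2\,.
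\]
Hence this $m$ is optimal in \eqref{eq:max} for $F_0$ and admissible for $F_1$ and $F_2$, and
\[
\Wmp(F_0)=P_m(F_0)\leq\theta P_m(F_1)+(1-\theta)P_m(F_2)\leq\theta\,\Wmp(F_1)+(1-\theta)\,\Wmp(F_2)\,.\qedhere
\]
\end{proof}

\begin{remark}
Supporting functions that are affine in $\lmax+\lmin$ and $\det F$, and the idea of testing them only against interlacing singular values, occur in \v{S}ilhav\'y's general convexity criteria \cite{Silhavy99,Silhavy04}. His polyconvexity criterion is applied to a related energy in \cite[Section 5]{VMGN}. The point of Lemma~\ref{lem:rankone} is that the factorization \eqref{eq:derivative} makes a general criterion unnecessary.
\end{remark}

The theorem of \cite{VMGN} is stated for twice differentiable energies, so we also check the regularity of $\Wmp$.

\begin{lemma}\label{lem:smooth}
The energy $\Wmp$ is of class $C^2$ on $\GLp$.
\end{lemma}

\begin{proof}
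Let $a=\frac12(F_{11}+F_{22}+i(F_{21}-F_{12}))$ and $b=\frac12(F_{11}-F_{22}+i(F_{21}+F_{12}))$, so that $\lmax=|a|+|b|$ and $\lmin=|a|-|b|$. Then $a\neq0$, the quotient $\mu=b/a$ is smooth on $\GLp$ with $|\mu|<1$, and
\[
\Wmp(F)=g(|\mu|)+2\log|a|\,,\qquad g(r)=\frac{1+r}{1-r}+2\log(1-r)\,.
\]
As $g$ is smooth on $(-1,1)$ with $g'(0)=0$, the radial function $\mu\mapsto g(|\mu|)$ is $C^2$. Indeed, as $\mu\to0$, its gradient tends to zero and both eigenvalues $g''(|\mu|)$ and $g'(|\mu|)/|\mu|$ of its Hessian tend to $g''(0)$.
\end{proof}

\section{The subclass $\Mp$ of energies with convex isochoric part}\label{sec:Mp}

\begin{lemma}\label{lem:decomposition}
Let $W\in\Mp$ be twice differentiable and rank-one convex. Then $W=c\,\Wmp+\Wp$ with a constant $c\geq0$ and a polyconvex energy $\Wp$.
\end{lemma}

\begin{proof}
Restricting $W$ to the matrices $\diag(\sqrt t,1/\sqrt t)$ and $\diag(\sqrt z,\sqrt z)$ shows that $h$ and $f$ are twice differentiable on $(0,\infty)$. The symmetry $h(t)=h(1/t)$ then gives $h'(1)=0$. For $t,z>0$, the function
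\[
s\mapsto W\bigl(\diag(s\sqrt{tz},\sqrt{z/t})\bigr)=h(st)+f(sz)
\]
is convex, and its second derivative at $s=1$ yields
\begin{equation}\label{eq:separate}
t^2h''(t)+z^2f''(z)\geq0\,.
\end{equation}
Let $c:=\inf_{t>1}t^2h''(t)\geq0$. Then $W-c\,\Wmp=\tilde h(K)+\tilde f(\det F)$ with
\begin{equation}\label{eq:tilde}
\tilde h(t)=h(t)-c\,(t-\log t)\quad(t\geq1)\,,\qquad\tilde f(z)=f(z)-c\log z\quad(z>0)\,.
\end{equation}
We have $\tilde h''=h''-c/t^2\geq0$ by the choice of $c$, and $\tilde f''=f''+c/z^2\geq0$ by \eqref{eq:separate}. Moreover, $\tilde h'(1)=0$. So $\tilde f$ is convex, and $\tilde h$ is convex and non-decreasing.

Extend $\tilde h$ to $\R$ by the constant $\tilde h(1)$, which preserves both properties. The function
\[
(F,\delta)\mapsto\frac{\lmax(F)^2}{\delta}=\max_{s\geq0}\bigl(2s\,\lmax(F)-s^2\delta\bigr)
\]
is convex on $\R^{2\times2}\times(0,\infty)$, because $\lmax$ is the operator norm. Hence $\tilde h(\lmax(F)^2/\delta)+\tilde f(\delta)$ is convex as well. For $\delta=\det F$ it equals $W-c\,\Wmp$.
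\end{proof}

\begin{theorem}[Voss, Martin, Ghiba and Neff \cite{VMGN}]\label{thm:main}
The energy $\Wmp$ is rank-one convex, and the following are equivalent:
\begin{itemize}
\item[i)] Some twice differentiable energy $W\in\Mp$ is rank-one convex but not quasiconvex.
\item[ii)] $\Wmp$ is not quasiconvex.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:rankone} and~\ref{lem:smooth}, $\Wmp\in\Mp$ is rank-one convex and twice differentiable. Thus ii) implies~i).

Conversely, assume that $\Wmp$ is quasiconvex, and let $W\in\Mp$ be twice differentiable and rank-one convex. Write $W=c\,\Wmp+\Wp$ as in Lemma~\ref{lem:decomposition} and fix $F_0\in\GLp$. A supporting hyperplane to the convex representative of $\Wp$ at $(F_0,\det F_0)$ provides $A\in\R^{2\times2}$ and $\beta\in\R$ with
\begin{equation}\label{eq:pointwise}
W(F)-W(F_0)\geq c\,\bigl(\Wmp(F)-\Wmp(F_0)\bigr)+\langle A,F-F_0\rangle+\beta\,(\det F-\det F_0)
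\end{equation}
for all $F\in\GLp$. Insert $F=F_0+\nabla\vartheta$ and integrate. The last two terms are bounded and have integral zero, by $\int_\Omega\nabla\vartheta\dx=0$ and \eqref{eq:null}. The first term on the right has a nonnegative integral by assumption. Hence $W$ is quasiconvex.
\end{proof}

\begin{remark}
If $f$ is concave, then \eqref{eq:separate} forces $h$ to be convex. Since $\Wmp$ has a concave volumetric part, the theorem also holds with $\Mp$ replaced by the class of split energies with concave $f$. Furthermore, \eqref{eq:pointwise} is a pointwise inequality, so the proof applies to any smaller class of test mappings, such as diffeomorphisms.
\end{remark}

\subsection{Non-smooth energies}

The proof of Theorem~\ref{thm:main} is complete. The decomposition is stated in \cite{AFGKK} without a differentiability assumption, and we add a direct argument for that case.

\begin{lemma}
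Lemma~\ref{lem:decomposition}, and hence Theorem~\ref{thm:main}, remains true if the differentiability assumption is dropped.
\end{lemma}

\begin{proof}
It suffices to find $c\geq0$ such that, in \eqref{eq:tilde}, $\tilde f$ is convex and $\tilde h$ is convex and non-decreasing. For each $z>0$, the function
\[
t\mapsto W\bigl(\sqrt z\,\diag(t,1)\bigr)=h(t)+f(zt)
\]
is convex, and thus continuous, on $(0,\infty)$. Since $h$ is continuous on $(1,\infty)$, it follows that $f$, and then $h$, is continuous on $(0,\infty)$. Let $c$ be the largest number for which $h+c\log$ is convex on $(1,\infty)$. It exists and is nonnegative, because the set of such numbers contains $0$, is closed, and is bounded above by the strict concavity of $\log$. Then $\tilde h$ is convex on $[1,\infty)$.

Let $\gamma>c$, $u=h+\gamma\log$ and $v=f-\gamma\log$. Then $u$ is not convex on $(1,\infty)$, while $t\mapsto u(t)+v(zt)$ is convex for each $z$. Suppose that $v$ is not convex either. After subtraction of an affine function, any continuous non-convex function on an open interval has a local maximum which is strict from the left: subtract a chord that lies somewhere below the graph, and take the leftmost maximum point between its endpoints. Let $t_0$ and $z_0$ be such points for $u$ and $v$. For $z=z_0/t_0$, the function $u(t)+v(zt)$ minus an affine function has a maximum of this kind at $t_0$, which contradicts its convexity. So $v$ is convex, and letting $\gamma\searrow c$ shows that $\tilde f$ is convex.

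Finally, we use the usual shear argument. The identity is the midpoint of the rank-one connected matrices $\left(\begin{smallmatrix}1&\pm s\\0&1\end{smallmatrix}\right)$. Both have determinant $1$ and the same value of $K$, which ranges over $[1,\infty)$ as $s$ varies. Thus $h\geq h(1)$. Since $t-\log t$ has derivative zero at $t=1$, the right derivative of the convex function $\tilde h$ at $1$ is nonnegative, so $\tilde h$ is non-decreasing.
\end{proof}

\section{Relation to the Burkholder functional}

Although Burkholder's functional was not needed above, the argument of Lemma~\ref{lem:rankone} applies to it as well. For $F\in\R^{2\times2}$, let $\lambda_1=\lmax$ and $\lambda_2=\operatorname{sign}(\det F)\,\lmin$. Then $\lambda_1\lambda_2=\det F$, and $\lambda_1+\lambda_2$ equals the right-hand side of \eqref{eq:sum}. For $p>2$ and $m\geq0$, consider
\begin{align*}
B_p(F)&=\tfrac{p-2}{2}\,\lambda_1^p-\tfrac p2\,\lambda_1^{p-2}\det F\,,\\
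Q_m(F)&=\tfrac{p(p-2)}{2}\,m^{p-1}(\lambda_1+\lambda_2)-\tfrac{p(p-1)}{2}\,m^{p-2}\det F-\tfrac{(p-1)(p-2)}{2}\,m^p\,.
\end{align*}
Each $Q_m$ is convex on rank-one lines, and for $m>0$,
\[
\frac{\partial}{\partial m}Q_m(F)=-\tfrac{p(p-1)(p-2)}{2}\,m^{p-3}(m-\lambda_1)(m-\lambda_2)\,.
\]
Hence $B_p(F)=\max_{m\geq\lmin(F)}Q_m(F)$, with the maximum attained at $m=\lmax(F)$. On a rank-one segment as in Lemma~\ref{lem:rankone}, the value $m=\lmax(F_0)\geq|F_ie|\geq\lmin(F_i)$ is admissible at both endpoints. This recovers the rank-one convexity of $B_p$ \cite{Burkholder}.

\section{Summary}

The reduction of Morrey's question for $\Mp$ to the energy $\Wmp$ follows from two computations in one variable. The derivative \eqref{eq:derivative} shows that $\Wmp$ is supported, along all rank-one lines through a given matrix, by one polyconvex function, and is therefore rank-one convex. The inequality \eqref{eq:separate} shows that a suitable multiple of $\Wmp$ can be subtracted from any rank-one convex energy in $\Mp$ so as to leave a polyconvex remainder. Energies with a non-convex isochoric part are not covered by this reduction.

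\end{document}
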